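\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Exact theory of mobile quasiparticles in a three-dimensional lattice glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the structure and statistics of mobile quasiparticles in a three-dimensional lattice glass model where they have so far only been observed numerically. Given the occupied sites, the species form an ideal Fermi gas whose Fermi level is pinned. We obtain four families of point defects that move without barriers, with activation energies exactly 3, 4, 4 and 5. The antisite defects, of energy 4, bound the mean-squared displacement from below by $te^{-4/T}$ times the conductivity of a static network. They speed up neighboring hops by a factor $e^{4/T}$, but they change the activation energy of none. On their own they leave the collective overlap at $1-O(T)$ forever. However fast they move, the structure relaxes no faster than an explicit one-component lattice gas.
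\end{abstract}

\maketitle

A liquid cooled towards its glass transition relaxes ever more slowly and ever less uniformly~\cite{BB,Ediger}. Random first-order transition (RFOT) theory attributes this to cooperative rearrangements of statically correlated regions~\cite{KTW,BouBir}. Defect and facilitation theories invoke instead rare mobile regions that trigger motion around them~\cite{Glarum,CG}, and simulations at very low temperatures give weight to this second mechanism~\cite{Scalliet}.

Its weak point is that the defects are seldom identified~\cite{PC}. One would like to deduce from a Hamiltonian what they are, how many there are, and how much of the relaxation they can explain.

Lattice models are the natural place to try. Defects are put in by hand in kinetically constrained models~\cite{FA}, they follow from a change of variables in plaquette models~\cite{Garrahan}, and they are vacancies in the distinguishable-particle model~\cite{Lam}. Frustrated lattice gases~\cite{BM} are thermodynamically closer to liquids, but their defects are not known in advance.

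Nishikawa and Berthier~\cite{NB} recently simulated such a gas, whose statics is compatible with RFOT theory~\cite{NH}. They saw small clusters of sites with vanishing barriers travel through an almost frozen background, and concluded that these quasiparticles drive structural relaxation. The clusters were recognized in snapshots. To our knowledge, their structure, density and effects have not been derived. Here we derive them for the same Hamiltonian and composition, without approximation and with no assumption on the equilibrium phase. We find that quasiparticles exist down to zero temperature, that they transport particles without altering the structure, and that their ability to relax it is sharply limited. Complete proofs are in the Supplemental Material (SM).

Each site $x$ of a periodic cubic lattice of side $L$ is empty ($\omega_x=0$) or holds a particle of type $\omega_x=1$ or $2$. We call the occupation field $\eta_x\in\{0,1\}$ the \emph{skeleton}. With $n_x$ the number of occupied neighbors of $x$, the energy is
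\begin{equation}
H=\sum_x\eta_x\delta_x^2,\qquad \delta_x=n_x-\ell_{\omega_x},
\end{equation}
where $\ell_1=3$ and $\ell_2=5$. A particle is \emph{satisfied} if $\delta_x=0$. Each bond exchanges the contents of its ends, if they differ, at rate $\gamma\min(1,e^{-\beta\Delta H})$, with $\beta=1/T$. One has $\gamma=1/3$ if the time unit is $L^3$ attempts on random bonds. An exchange of two particles is a \emph{swap}, and an exchange with an empty site is a \emph{hop}.

Averages are taken in the stationary measure $\pi\propto\exp(-\beta H+\lambda_1N_1+\lambda_2N_2)$, where $N_\sigma$ counts particles of type $\sigma$. At each $T$ and $L$ we tune the $\lambda_\sigma$ so that the mean densities are $c_1=0.3$ and $c_2=0.45$, hence $\phi=c_1+c_2=0.75$. The simulations fix these densities exactly, whereas we fix them on average. We write $\nu=\lambda_1-\lambda_2$, and $u$ and $s$ for the energy and entropy per site. We take $L$ to be a multiple of 21. No constant below depends on $L$.

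We start with the local barriers. Swapping a type-1 particle at $x$ with a type-2 particle at $y$ costs
\begin{equation}
\Delta H=4(n_y-n_x).
\label{swap}
\end{equation}
For a hop of a type-$\sigma$ particle, call \emph{spectators} the other particles whose coordination changes. The total energies $E$ and $E'$ of the mover and the spectators, before and after the hop, obey
\begin{equation}
E+E'\ge 2\ell_\sigma .
\label{hop}
\end{equation}
Among satisfied particles, therefore, a swap costs 8 and a hop at least 6. A move with $\Delta H\le0$ must be of one of three kinds:
(i) a swap between two fourfold-coordinated sites;
(ii) a swap involving a \emph{misplaced} particle, meaning type 1 with $n_x\ge5$ or type 2 with $n_x\le3$;
(iii) a hop with $E\ge3$.

The species can be summed out exactly. A particle's type affects only its own energy, and $(n-3)^2-(n-5)^2=4(n-4)$. Given the skeleton, the types are thus independent, and an occupied site holds type 1 with probability
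\begin{equation}
f_x=\frac{1}{1+e^{4\beta(n_x-4)-\nu}} .
\label{fermi}
\end{equation}
This is an ideal Fermi gas. Threefold and fivefold sites form two bands separated by a gap 8, and fourfold sites are midgap traps.

To use Eq.~(\ref{fermi}) we must locate the Fermi level $T\nu$. The composition $(c_1,c_2)$ lies strictly inside the triangle spanned by the empty lattice and two crystals of zero energy. Using these as trial states, we prove that at every temperature
\begin{equation}
u\le Ts,\qquad -\tfrac{10}{3}s\le\nu\le\tfrac{40}{3}s,\qquad |\lambda_\sigma|\le60s,
\label{pin}
\end{equation}
with $s\le1.07$. The constants are crude, but they are independent of $T$. As $T\to0$, almost all particles become satisfied and the Fermi level tends to the middle of the gap.

We can now construct the quasiparticles. Let $\cN_\sigma$ be the network of satisfied type-$\sigma$ particles, and $\cN'_\sigma$ the subset whose occupied neighbors are all satisfied. Their densities obey
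\begin{equation}
c_\sigma-u\le b_\sigma\le c_\sigma,\qquad c_\sigma-7u\le b'_\sigma\le c_\sigma .
\label{b}
\end{equation}
Changing the type of a particle of $\cN_\sigma$ creates an \emph{antisite}, and deleting a particle of $\cN'_\sigma$ creates a \emph{void}. The energy cost is the same at every point of the host network. The defect therefore moves along that network by \emph{free steps}, with $\Delta H=0$. After any number of free steps, the configuration $\omega$ differs from the initial one at two sites at most. Table~\ref{tab} gives the exact densities. By Eqs.~(\ref{pin}) and (\ref{b}), their prefactors stay between two positive constants as $T\to0$. The four activation energies are thus exactly 4, 4, 3 and 5, whatever phase transitions occur on cooling.

\begin{table}[b]
\caption{Four families of quasiparticles. The densities are exact at all temperatures.}
\label{tab}
\begin{ruledtabular}
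\begin{tabular}{llcl}
 & Local structure & Host & Density\\ \hline
$A_+$ & type 1, $n_x=5$ & $\cN_2$ & $b_2\,e^{\nu-4\beta}$\\
$A_-$ & type 2, $n_x=3$ & $\cN_1$ & $b_1\,e^{-\nu-4\beta}$\\
$V_1$ & empty, $n_x=3$, all three with $\delta=-1$ & $\cN'_1$ & $b'_1\,e^{-\lambda_1-3\beta}$\\
$V_2$ & empty, $n_x=5$, all five with $\delta=-1$ & $\cN'_2$ & $b'_2\,e^{-\lambda_2-5\beta}$
\end{tabular}
\end{ruledtabular}
\end{table}

The composition forces $A_+$ to be mobile, because there are too few type-1 particles to keep type-2 particles apart. Let $\bar z$ be the mean number of free steps available to an $A_+$. Let $r$ be the mean rate of all other moves that change its site or its coordination. For $u<0.45$,
\begin{align}
\bar z&\ge3-\frac{8u}{0.45-u},\label{z}\\
r&\le36\gamma\left(e^{-2\beta}+\frac{62u}{0.45-u}\right).\label{r}
\end{align}
As $T\to0$, an $A_+$ keeps stepping at a microscopic rate, while the number $\gamma\bar z/r$ of steps per interruption diverges. Together with its possible destinations, it forms a cluster of barrier-free sites of mean size at least $4-O(T)$, whose members are renewed at each step.

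Next we consider the mean-squared displacement (MSD) per particle, $\av{\Delta^2(t)}$. Place a unit resistor on each bond of $\cN_\sigma$ in an equilibrium snapshot. The mean conductivity of this network, normalized to 1 for the full lattice, is
\begin{equation}
K_\sigma=\frac{1}{6L^3}\Big\langle\min_{\bm F}\sum_{(x,y)}|\bm d_{xy}+\bm F_y-\bm F_x|^2\Big\rangle .
\label{K}
\end{equation}
The sum runs over ordered neighbor pairs in $\cN_\sigma$, and $\bm d_{xy}$ is the unit vector from $x$ to $y$. For the full dynamics, hops included, we prove at all $t$ and $T$ that
\begin{equation}
\av{\Delta^2(t)}\ge8\gamma t\,e^{-4\beta}\left(e^{\nu}K_2+e^{-\nu}K_1\right).
\label{low}
\end{equation}
The proof uses the variational formula for tracer diffusion~\cite{DFGW,Spohn}, as in resistor-network bounds for hopping conduction~\cite{MA,FSS}. Here the network is generated by the liquid itself and need not be frozen. Conversely, the displacement accumulated in all swaps other than those between two fourfold sites obeys
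\begin{equation}
\av{\Delta^2(t)}_{\rm sw}\le12\gamma t\,e^{|\nu|-4\beta}.
\label{up}
\end{equation}

Equation~(\ref{low}) bounds a transport coefficient by a purely static quantity. As long as $K_1+K_2$ stays bounded away from zero, self-diffusion has an activation energy of at most 4, even if the structural relaxation time diverges. We have not proved that this percolation condition holds uniformly in $L$ and $T$. Equation~(\ref{z}) does not imply it, since a $2\times2\times2$ block already has degree three. It can be tested on snapshots, with no dynamics.

Do antisites facilitate the motion of the skeleton? Locally they do. In satisfied surroundings, an $A_+$ lowers by exactly 4 the cost of every hop that takes away one of its neighbors. An $A_-$ does the same for every hop that brings it a neighbor. These hops are accelerated by $e^{4\beta}$.

This gain, however, equals the cost of the antisite, and the compensation holds in any environment. Let $J$ be the equilibrium flux of a given skeleton hop $\eta\to\eta'$, summed over species. Let $J_0$ be the part in which no spectator is misplaced, either before or after. Then
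\begin{equation}
J_0\le J\le(1+e^{|\nu|})^{10}J_0 .
\label{assist}
\end{equation}
Since $\nu$ is bounded, a neighboring antisite changes the prefactor of a hop flux but never its activation energy.

We finally turn to the collective overlap of Ref.~\cite{NB},
\begin{equation}
Q(t)=\frac{\phi^{-1}\sum_\sigma\av{I_\sigma(0)I_\sigma(t)}-Q_0}{1-Q_0},
\label{Q}
\end{equation}
where $I_\sigma$ indicates that a given site holds type $\sigma$, and $Q_0=0.39$. Suppose first that hops are forbidden. For any reversible dynamics of the species, however fast or nonlocal, and at all times,
\begin{equation}
Q(t)\ge1-a,\qquad a=\frac{2\av{\eta_xf_x(1-f_x)}}{\phi(1-Q_0)}\le1.1\,u .
\label{a}
\end{equation}
Antisites alone thus relax a fraction of the structure that vanishes with $T$. Up to terms of order $e^{-4\beta}$, this fraction consists of fourfold sites, which accept either species at equal energy.

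To restore the hops, we introduce the \emph{skeleton gas}. This one-component lattice gas has the weight
\begin{equation}
\bar\pi(\eta)\propto\prod_{x:\eta_x=1}\left[e^{\lambda_1-\beta(n_x-3)^2}+e^{\lambda_2-\beta(n_x-5)^2}\right]
\end{equation}
and the local hop rates $J/\bar\pi(\eta)$. It has no antisites. Let $Q_*(t)$ be its overlap, obtained by replacing $I_\sigma$ in Eq.~(\ref{Q}) with its average given $\eta$, so that $Q_*(0)=1-a$. We compare the time averages $\hat Q(t)=t^{-1}\int_0^\infty e^{-t'/t}Q(t')\,dt'$. For the physical hops combined with any reversible dynamics of the species, including the physical swaps,
\begin{equation}
\hat Q(t)\ge\hat Q_*(t).
\label{speed}
\end{equation}

This limit is essentially attained without any traveling antisite. Replace the swaps by a uniform bath that redraws the type of each particle from Eq.~(\ref{fermi}) at rate $\kappa$. The resulting overlap satisfies
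\begin{equation}
\hat Q_*(t)\le\hat Q_\kappa(t)\le\hat Q_*\!\left(\frac{t}{1+72\gamma/\kappa}\right)+a .
\label{bath}
\end{equation}
Whatever acceleration the antisites provide is therefore also provided by a structureless bath with $\kappa=\gamma$, up to a factor 73 in time and an error $a$ in amplitude. They act as a local version of the swap algorithm. Treating particle sizes as fast variables is an established idea in the theory of that algorithm~\cite{IZI,BLW,DM}, and swap-carrying defects were studied in Ref.~\cite{Gopinath}. Equations~(\ref{speed}) and (\ref{bath}) make the idea a two-sided bound, uniform in temperature and size.

These results can be compared with the numbers published in Ref.~\cite{NB}. The comparison is a consistency check and is not part of the proofs. At $T=0.3$, most sites were found to have barriers of at least $26\,T$, and the gap gives $8/T=26.7$. At $T=0.26$ and $t=3\times10^8$, the reported MSD is about $10^2$ while $Q\simeq0.98$. Our scale $te^{-4/T}$ is then 62, whereas energies 3 and 5 would give $2.9\times10^3$ and $1.3$. Equation~(\ref{a}) explains how such displacements can leave the overlap almost intact. Moves of kind (i) offer an explanation for the reversible dimers and trimers, and $A_+$ for the larger traveling clusters. This last identification predicts that such a cluster is centered on a type-1 particle with five neighbors.

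In conclusion, we have derived mobile quasiparticles from the Hamiltonian of a three-dimensional lattice glass, together with their exact activation energies. Antisites move on a static network whose conductivity bounds self-diffusion from below. They do facilitate hops, as the simulations suggested, but their propagation does not by itself relax the structure. All they can contribute is to equilibrate the species, after which the skeleton must still rearrange.

Several questions remain. Table~\ref{tab} need not exhaust the mobile excitations, and voids survive in the skeleton gas, whose relaxation time we have not computed. Nor have we shown how closely the physical dynamics approaches Eq.~(\ref{speed}), or derived the measured relation between time and length scales. Simulating the skeleton gas would separate the slowdown due to the transport of species from that due to the rearrangements themselves, which is the part that RFOT theory aims to describe.

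\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplemental Material for ``Exact theory of mobile quasiparticles in a three-dimensional lattice glass model''}
\end{center}

\subsection{Local energy barriers}

A swap leaves every $n_x$ unchanged, so Eq.~(\ref{swap}) follows from $(n-3)^2-(n-5)^2=4(n-4)$. If $\Delta H\le0$, then $n_y\le n_x$. If moreover neither particle is misplaced, then $n_x\le4\le n_y$, so both equal 4.

Now let a particle with preferred coordination $\ell$ hop from $x$ to $y$. Let it have $n$ neighbors before the hop and $m$ after. Adjacent sites have no common neighbor, so there are $n+m\le10$ spectators. Each changes its $\delta$ by $\pm1$ and contributes $\delta^2+(\delta\pm1)^2\ge1$ to $E+E'$. Hence
\begin{equation}
E+E'\ge\left[n+(n-\ell)^2\right]+\left[m+(m-\ell)^2\right]\ge2\ell ,
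\end{equation}
because $k^2\ge-k$ for every integer $k$. This is Eq.~(\ref{hop}). Since $\Delta H=E'-E$, a hop with $\Delta H\le0$ has $E\ge\ell\ge3$, and a hop with $E=0$ costs at least 6.

\subsection{Bounds on the fugacities}

The mean densities are the gradient of the strictly convex function $L^{-3}\ln\Xi(\bm\lambda)$, where $\Xi$ is the partition function. They cover the open triangle of allowed compositions, so $\bm\lambda=(\lambda_1,\lambda_2)$ exists and is unique. Subadditivity of the entropy gives
\begin{equation}
s\le-0.25\ln0.25-0.3\ln0.3-0.45\ln0.45<1.07 .
\end{equation}

We use three configurations with $H=0$, all of which fit the torus when 21 divides $L$. Crystals rich in either species were observed at other compositions in Ref.~\cite{NH}. Here they serve only as trial states.
\begin{itemize}
\item The empty lattice has composition $\bm c^{(0)}=(0,0)$.
\item Leave empty the sites with $x_1+x_2+x_3\equiv0\pmod 3$. Every other site has three empty neighbors. Filling these sites with type 1 gives $\bm c^{(1)}=(2/3,0)$.
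\item Leave empty the sites with $x_1+2x_2+3x_3\equiv0\pmod 7$, which form a perfect Lee code~\cite{GW}. The six unit steps shift this residue by the six nonzero values, so every other site has exactly one empty neighbor. Filling these sites with type 2 gives $\bm c^{(2)}=(0,6/7)$.
\end{itemize}
We have $L^{-3}\ln\Xi=\bm\lambda\cdot\bm c+s-\beta u$, and $\Xi$ exceeds each of its terms. Therefore
\begin{equation}
\bm\lambda\cdot(\bm c^{(k)}-\bm c)\le s-\beta u,\qquad k=0,1,2 .
\label{trial}
\end{equation}
Now $\bm c=0.025\,\bm c^{(0)}+0.45\,\bm c^{(1)}+0.525\,\bm c^{(2)}$. Averaging Eq.~(\ref{trial}) with these weights gives $\beta u\le s$. Since $u\ge0$, Eq.~(\ref{trial}) also gives
\begin{equation}
-\tfrac{3}{10}\lambda_1-\tfrac{9}{20}\lambda_2\le s,\qquad
\tfrac{11}{30}\lambda_1-\tfrac{9}{20}\lambda_2\le s,\qquad
-\tfrac{3}{10}\lambda_1+\tfrac{57}{140}\lambda_2\le s .
\end{equation}
These inequalities define the triangle with vertices $s\,(60,140/3)$, $s\,(-10/3,0)$ and $s\,(0,-20/9)$. Evaluating $\nu$ and $\lambda_\sigma$ at the vertices proves Eq.~(\ref{pin}).

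\subsection{Density and mobility of the quasiparticles}

An unsatisfied particle has energy at least 1, so such particles have density at most $u$. Each of them excludes at most seven sites from $\cN'_1\cup\cN'_2$. This proves Eq.~(\ref{b}).

Write $\omega^{x\to p}$ for the configuration $\omega$ with the content of $x$ replaced by $p$. The map $\omega\mapsto\omega^{x\to1}$ is a bijection from configurations with $x\in\cN_2$ to configurations with an $A_+$ at $x$. It raises $H$ by 4, so
\begin{equation}
\pi(\omega^{x\to1})=e^{\nu-4\beta}\,\pi(\omega)\qquad\text{for }x\in\cN_2(\omega).
\label{ins}
\end{equation}
Summing over $\omega$ gives the density of $A_+$. The case of $A_-$ is symmetric. Likewise, $\omega\mapsto\omega^{x\to0}$ is a bijection from configurations with $x\in\cN'_\sigma$ to configurations with a $V_\sigma$ at $x$. It gives $\ell_\sigma$ neighbors the value $\delta=-1$, and so multiplies $\pi$ by $e^{-\lambda_\sigma-\ell_\sigma\beta}$. This is the mass-action reasoning familiar from point defects in crystals~\cite{WS}. It needs no reference crystal here. If $x$ and $y$ are adjacent sites of the host network of $\omega$, one exchange turns $\omega^{x\to p}$ into $\omega^{y\to p}$, which has the same energy. This exchange is the free step.

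By Eq.~(\ref{ins}), the environment of an $A_+$ has the same law as that of a particle of $\cN_2$. Thus $\bar z$ is the mean degree of $\cN_2$. Per site, $5b_2$ ordered bonds lead from $\cN_2$ to an occupied site. The number that end outside $\cN_2$ is at most the total coordination of the particles outside $\cN_2$. Since $n_y\le\ell_{\omega_y}+\delta_y^2$, this is at most $3c_1+5(c_2-b_2)+u\le0.9+6u$ per site. Hence
\begin{equation}
\bar z\ge5-\frac{0.9+6u}{0.45-u},
\end{equation}
which is Eq.~(\ref{z}).

Only the 36 bonds that touch a neighbor of $x$ can change $\omega_x$ or $n_x$. The corresponding movers and spectators lie within three steps of $x$, in a ball containing 62 other sites. Given an $A_+$ at $x$, Eq.~(\ref{ins}) shows that one of these sites holds an unsatisfied particle with probability at most $62u/b_2$. In that case we bound each rate by $\gamma$. Otherwise there are three possibilities.
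\begin{itemize}
\item A swap involving $x$ is a free step. Other swaps change neither $\omega_x$ nor $n_x$.
\item A hop of the antisite itself costs $5+m+(m-3)^2-4\ge4$.
\item A hop that changes $n_x$ would cost at least 6 if $x$ were satisfied, with $x$ contributing $+1$. The antisite has $\delta_x=2$, so it contributes $-3$ if it loses a neighbor and $+5$ if it gains one. The cost is therefore at least 2.
\end{itemize}
This proves Eq.~(\ref{r}). The last item also gives the barrier reduction by exactly 4 stated in the main text. The same computation applies to $A_-$, which has $\delta_x=-2$.

\subsection{The mean-squared displacement}

We first rederive a standard identity~\cite{DFGW}. Consider a finite stationary reversible chain $\xi_t$ with symmetric fluxes $j(\xi,\xi')$. Assign to its jumps the increments $\bm d(\xi,\xi')=-\bm d(\xi',\xi)$, and let $\bm X_t$ be their sum up to time $t$. Set $\|\bm d\|^2=\sum_{\xi,\xi'}j\,|\bm d|^2$ and $\nabla\bm F=\bm F(\xi')-\bm F(\xi)$, and let $\bm F$ minimize $\|\bm d+\nabla\bm F\|^2$.

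The condition for a minimum says that $\bm M_t=\bm X_t+\bm F(\xi_t)-\bm F(\xi_0)$ is a martingale. Its variance is $t\|\bm d+\nabla\bm F\|^2$. It is uncorrelated with $\bm F(\xi_0)$. It changes sign under time reversal, so it is uncorrelated with $\bm F(\xi_t)$ as well. Therefore
\begin{equation}
\av{|\bm X_t|^2}=t\|\bm d+\nabla\bm F\|^2+\av{|\bm F(\xi_t)-\bm F(\xi_0)|^2}.
\end{equation}
The spectral decomposition of the generator bounds the last term by $t\|\nabla\bm F\|^2$. Minimality gives $\|\bm d+\nabla\bm F\|^2+\|\nabla\bm F\|^2=\|\bm d\|^2$. It follows that
\begin{equation}
t\min_{\bm F}\|\bm d+\nabla\bm F\|^2\le\av{|\bm X_t|^2}\le t\|\bm d\|^2 .
\label{var}
\end{equation}

We apply this to configurations with one marked particle, $\xi=(\omega,x)$, which have weight $\pi(\omega)/(\phi L^3)$. Here $\bm d$ is the step of the marked particle, so $\av{|\bm X_t|^2}$ is the MSD per particle. All terms in $\|\bm d+\nabla\bm F\|^2$ are nonnegative, and we keep only the free steps of a marked antisite. For $A_+$, these are
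\begin{equation}
(\omega^{x\to1},x)\longrightarrow(\omega^{y\to1},y),\qquad x,y\text{ adjacent in }\cN_2(\omega).
\end{equation}
The mark determines the parent configuration $\omega$ uniquely, so no transition is counted twice. By Eq.~(\ref{ins}), each has flux $\gamma e^{\nu-4\beta}\pi(\omega)/(\phi L^3)$. Minimizing separately for each $\omega$ yields $(6\gamma/\phi)\,e^{\nu-4\beta}K_2$. The steps of $A_-$ are distinct transitions and add $(6\gamma/\phi)\,e^{-\nu-4\beta}K_1$. Since $6/\phi=8$, this proves Eq.~(\ref{low}).

For Eq.~(\ref{up}), set $\bm d=0$ on all moves except the swaps in question. Given the skeleton, a bond with two occupied ends swaps with frequency
\begin{equation}
2\gamma\min\left[f_x(1-f_y),\,f_y(1-f_x)\right].
\end{equation}
Unless both ends are fourfold, one of them has $f\le e^{\nu-4\beta}$ or $1-f\le e^{-\nu-4\beta}$. The frequency is then at most $2\gamma e^{|\nu|-4\beta}$. There are at most three such bonds per particle, and each swap moves two particles. Thus $\|\bm d\|^2\le12\gamma e^{|\nu|-4\beta}$, and Eq.~(\ref{var}) completes the proof.

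\subsection{Assisted hops}

A hop $\omega\to\omega'$ has flux $j=\gamma\min[\pi(\omega),\pi(\omega')]$, and $J$ is the sum of $j$ over the species. The coordination of each spectator changes between some $k$ and $k+1$. Call its type \emph{proper} if it is 1 for $k\le3$ and 2 for $k\ge4$. This is the only type that is misplaced neither before nor after the hop, so $J_0$ is the flux with all spectators proper.

At both coordinations, the proper type has an energy no larger than the other type. Making a spectator proper therefore multiplies both $\pi(\omega)$ and $\pi(\omega')$, and hence $j$, by at least $e^{-|\nu|}$. Summing over the possible sets of improper spectators, among at most ten, gives Eq.~(\ref{assist}).

\subsection{The collective overlap}

For any observable $G$, write $\bar G=\av{G\,|\,\eta}$ and $\tilde G=G-\bar G$. By Eq.~(\ref{fermi}),
\begin{equation}
\sum_\sigma\langle\tilde I_\sigma^2\rangle=2\av{\eta_xf_x(1-f_x)}=\phi(1-Q_0)\,a .
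\label{amp}
\end{equation}
A fourfold particle has energy 1, and $2f(1-f)\le1/2$. At any other coordination, one of the two types is misplaced and has energy at least 4, while $2f(1-f)$ is at most twice the probability of that type. In both cases, $2f_x(1-f_x)$ is at most half the mean energy of the particle given $\eta$. Hence $a\le u/[2\phi(1-Q_0)]\le1.1\,u$.

Without hops, $\bar I_\sigma$ is conserved and is uncorrelated with $\tilde I_\sigma$ at all times. Reversibility gives $\langle\tilde I_\sigma(0)\tilde I_\sigma(t)\rangle\ge0$. Equation~(\ref{a}) follows.

For a reversible chain with Dirichlet form $\cE(G)=\frac12\sum j\,(\nabla G)^2$, completing the square gives the time-averaged autocorrelation of an observable $I$ as
\begin{equation}
\hat C(t)=\frac1t\max_G\left\{2\av{IG}-\frac1t\av{G^2}-\cE(G)\right\}.
\label{res}
\end{equation}
Restrict $G$ to functions of $\eta$. Moves of the species then contribute nothing to $\cE$, which reduces to the form $\cE_*(G)=\frac12\sum J(\nabla G)^2$ of the skeleton gas. Also $\av{IG}=\langle\bar IG\rangle$. The restricted maximum is thus the autocorrelation of $\bar I$ in the skeleton gas. Taking $I=I_\sigma$ and summing over $\sigma$ proves Eq.~(\ref{speed}) and the first inequality in Eq.~(\ref{bath}).

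For the second inequality, let $G_B$ denote the conditional average of $G$ over the types of a set $B$ of particles. The Dirichlet form with the bath is
\begin{equation}
\cE_\kappa(G)=\cE_{\rm hop}(G)+\kappa W,\qquad W=\sum_z\av{\eta_z\,(G-G_{\{z\}})^2},
\end{equation}
where $\cE_{\rm hop}$ is the contribution of the hops. Fix a skeleton hop $\eta\to\eta'$, and let $B$ contain the mover and the spectators. The types outside $B$ have the same law given $\eta$ as given $\eta'$, and this law factors out of $j$. Therefore
\begin{equation}
J\,\nabla\bar G=\sum j\,\nabla G_B,\qquad\text{so that}\qquad J\,(\nabla\bar G)^2\le\sum j\,(\nabla G_B)^2 ,
\end{equation}
where the sums run over the species. Write $\nabla G_B=\nabla G-(G-G_B)(\omega')+(G-G_B)(\omega)$ and sum over all hops. The triangle inequality and the symmetry of $j$ give
\begin{equation}
\sqrt{\cE_*(\bar G)}\le\sqrt{\cE_{\rm hop}(G)}+2\Big[\tfrac12\sum_{\omega\to\omega'}j\,(G-G_B)^2(\omega)\Big]^{1/2}.
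\end{equation}

We now bound the bracket. The Efron--Stein inequality~\cite{ES} states that the variance of a function of independent variables is at most the sum of its mean single-variable conditional variances. It applies to the types in $B$ given $\eta$. Moreover, $j\le\gamma\pi(\omega)$, and a given site can belong to $B$ for at most 36 bonds. The bracket is therefore at most $18\gamma W$. By the Cauchy--Schwarz inequality,
\begin{equation}
\cE_*(\bar G)\le\left(\sqrt{\cE_{\rm hop}(G)}+\sqrt{72\gamma W}\right)^2\le R\,\cE_\kappa(G),\qquad R=1+\frac{72\gamma}{\kappa}.
\end{equation}
For the dynamics with the bath, the expression in braces in Eq.~(\ref{res}) is thus at most
\begin{equation}
\left[2\langle\bar I\bar G\rangle-\frac1t\langle\bar G^2\rangle-\frac1R\cE_*(\bar G)\right]+\left[2\langle\tilde I\tilde G\rangle-\frac1t\langle\tilde G^2\rangle\right].
\end{equation}
The first bracket is the variational expression for the skeleton gas slowed down by the factor $R$. The second is at most $t\langle\tilde I^2\rangle$. Hence $\hat C_\kappa(t)\le\hat C_*(t/R)+\langle\tilde I^2\rangle$. Summing over $\sigma$ and using Eq.~(\ref{amp}) completes the proof of Eq.~(\ref{bath}).

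\end{document}
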